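# Global Determinacy in a Business-Cycle Model with Heterogeneous Households

Claude

*Autonomous unpublished manuscript*

This paper asks when an interest-rate peg pins down unemployment. Households value wealth and face uninsurable risk, and the analysis is nonlinear, with aggregate shocks, sunspots, and an endogenous wealth distribution. If households pool the luck of the matching process and public debt is ample, there is exactly one equilibrium, however large the shocks. If they bear that luck themselves and the real interest rate is negative, there are a least and a greatest equilibrium, both recursive. With constant fundamentals, a static diagram then settles determinacy. Tangencies aside, the equilibrium is unique from every wealth distribution if and only if the long-run aggregate demand and supply curves cross once. Otherwise sunspots matter, and a permanent slump can start from any wealth distribution. (JEL: C62, D52, E21, E24, E32, E52, E63)

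## 1. Introduction

**Limitations of existing determinacy results.** An interest rate consistent with efficient unemployment is of little use if it is also consistent with a slump. The concern goes back to Sargent and Wallace (1975). It is acute at the zero lower bound (ZLB), where the rate is pegged by necessity. Michaillat and Saez (2022) offer a reassuring answer. In their model, with matching and wealth in the utility function, a peg delivers a unique solution, read off an aggregate demand–aggregate supply (AD–AS) diagram. But their argument selects the constant solution of a single Euler equation, and they leave heterogeneous households for future work.

Heterogeneity puts the answer in doubt. The wealth distribution becomes a state variable, and the fear of unemployment can raise saving enough to cause unemployment.

**Attributes of this paper's results.** We characterize global determinacy in a heterogeneous-household variant of their model. The results cover all rational-expectations equilibria on any finitely branching tree of aggregate events. Equilibria are not required to be Markov, to stay near a steady state, or to converge.

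**Relation to previous research.** Auclert, Rognlie, and Straub (2023) and Hagedorn (2023) give determinacy criteria for linearized heterogeneous-agent models. The idea that long-run asset demand governs determinacy comes from that literature and from Hagedorn (2016). But local criteria can miss equilibria (Benhabib, Schmitt-Grohé, and Uribe 2001). Heathcote and Perri (2018), Acharya and Dogra (2020), Ravn and Sterk (2021), and Acharya and Benhabib (2026) show that cyclical income risk creates indeterminacy, in models built to avoid tracking the wealth distribution.

Global results with a full distribution mostly concern economies without nominal rigidity. Miao (2006) and Cao (2020) prove existence under aggregate risk, with recursive representations on enlarged state spaces. Pröhl (2018) studies uniqueness in the growth model by monotone-operator methods, and Walsh and Young (2025) compute examples of multiplicity. Ndiaye (2026) obtains uniqueness of deterministic transitions in a bond economy, conditional on a gross-substitutes property. We know of no earlier global uniqueness theorem under a peg with both aggregate risk and a wealth distribution that matters for demand.

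**Pooled sales.** We first keep Michaillat and Saez's assumption that matching luck averages out within the household. Households still face uninsurable shocks to other income, patience, and thrift. The equilibrium is unique whenever public debt exceeds what households would eventually hold if they never sold anything (theorem 1). Shocks may be large and the real rate may have either sign.

**Unemployment risk.** We then let customers reach sellers at random, so that some households sell nothing, and more of them in slumps. The obstacle is that spending is not monotone in income: good news about one future state reduces saving, and hence spending in the other states. We show that with a negative real rate, *cumulative* spending is monotone in *cumulative* sales. This yields least and greatest equilibria, which depend only on the current shock and wealth distribution (theorem 2).

**Solution by diagram.** With constant fundamentals, the two coincide from every initial distribution exactly when the AD and AS curves cross once (theorem 3). Uniqueness then survives small aggregate shocks.

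**Inflation.** With a negative real rate and ample debt at all dates, uniqueness under pooled sales survives a flat Phillips curve and a Taylor rule with a ZLB. With log utility, nominal output is unique under any price mechanism.

**Borrowed ideas.** We use the Euler-equation iteration of Coleman (1990) and the concavity of consumption found by Carroll and Kimball (1996). Lemma 2 builds on the insight of Eeckhoudt, Gollier, and Treich (2005) that early resolution of risk reduces saving. It gives a cumulative form of the intertemporal Keynesian cross of Auclert, Rognlie, and Straub (2024). We also adapt monotone iteration (Milgrom and Roberts 1990), the sliding method (Berestycki and Nirenberg 1991), and the concave-operator argument of Krasnosel'skii (1964).

## 2. The model

### 2.1. Structure of the model

**Aggregate events.** Time is discrete and starts at 0. Aggregate histories form a tree. Each node $n$ has a date $t(n)$ and finitely many successors, all with positive probability. The subscripts $-$ and $+$ denote the previous and next periods. A property holds at *late* nodes if it holds at all nodes beyond some date. The tree may record sunspots, which carry no information about current or future parameters.

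**Households.** There is a unit mass of households, to which a law of large numbers applies. Each has a personal state $e$. It follows a finite Markov chain, independent of aggregate events, and its cross-sectional distribution is stationary. The state includes a permanent type. The initial joint distribution of wealth and $e$ is otherwise arbitrary, with nonnegative wealth of finite mean.

### 2.2. Supply of services

**Matching.** Households sell services on a matching market. Output is $y=y^s(\theta)$, where $\theta$ is tightness. The AS curve $y^s$ increases continuously from 0 toward productive capacity, and the unemployment rate is the idle share of capacity. Output therefore determines tightness and unemployment.

**Individual sales.** Let $X_n\ge0$ be aggregate sales net of tax. A household receives $S(X_n)$, drawn independently across households and dates. Here $S$ is a nondecreasing Lévy process with $\mathbb E S(x)=ax$. Thus $S(x+x')$ is distributed as the sum of independent copies of $S(x)$ and $S(x')$. The process may depend on the type. The exposures $a>0$ average to 1.

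Sales are *pooled* if $S(x)=ax$. At the other extreme, if $S$ is a Poisson process, demand comes in orders that land on sellers at random, and a fraction of households, decreasing in $X_n$, sell nothing.

### 2.3. Demand for services

A household divides its cash $m$ between consumption $c$ and bonds $b\ge0$:
$$c+b=m=R_n b_-+T_n(e)+S(X_n). \tag{1}$$
The transfer $T_n(e)$ stands for all income that does not respond to demand. The household maximizes
$$\mathbb E\sum_{t\ge0}\beta_1\cdots\beta_t\,[U(c_t)+\chi_tU(b_t)],\qquad U'(c)=c^{-\rho}.$$
The curvature $\rho>0$ may depend on the type. The discount factor $\beta_n(e)$ and the taste for wealth $\chi_n(e)$ may depend on the node and the personal state. The Euler equation is
$$c=M(b,c_+):=\left(\chi b^{-\rho}+\mathbb E[\beta_+R_+c_+^{-\rho}]\right)^{-1/\rho}. \tag{2}$$
As a multiple of a power mean with negative exponent, $M$ is increasing and concave.

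### 2.4. Price of services

Inflation is fixed by a norm, and buyers bear no recruiting cost. Section 6 relaxes both assumptions.

### 2.5. Monetary and fiscal policy

**Peg.** The gross real return $R_n$, net of any wealth tax and of trend growth, is a given function on the tree. It can respond to shocks but not to endogenous variables. A permanent ZLB with positive inflation has $R<1$.

**Debt target.** The government buys a bounded amount $G_n\ge0$, pays the transfers, and targets a debt level $B_n$. It adjusts a tax or subsidy on sales to meet the target. The tax cannot exceed sales, and any shortfall is borrowed.

**Standing assumption.** The parameters $R,B,\beta,\chi,T$ lie in a compact subset of $(0,\infty)$, and $\sup\beta<1$. There is $\bar g\in(0,1)$ such that
$$\lambda:=\bar g\sup R<1,\qquad \sup_{n,e}\left\{\chi(1-\bar g)^\rho+\mathbb E[\beta_+R_+^{1-\rho}]-\bar g^\rho\right\}<0. \tag{3}$$

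Condition (3) makes very rich households run down their wealth. If $\sup R\le1$, it reduces to $\sup\mathbb E[\beta_+R_+^{1-\rho}]<1$. With log utility and constant parameters, it reduces to $R(\beta+\chi)<1+\chi$. The taste for wealth may be arbitrarily small.

Below, $K$ denotes constants that depend only on these bounds, the types, and a bound on sales. We set $\underline g=1/(1+\sup\chi^{-1/\rho})$.

### 2.6. Solution of the model

**Lemma 1.** *For every bounded $X\ge0$, the household's problem has a unique solution, given by a consumption function $c_n(m,e)$ and a saving function $g_n=m-c_n$.*

1. *The function $g_n$ is convex, vanishes at 0, and has slopes in $[\underline g,\bar g]$. Consumption and saving satisfy $c=\varphi_n(b,e)$, with $\varphi_n$ concave and strictly increasing. The expectation in (2) is at most $\omega c^{-\rho}$, for a constant $\omega<1$.*
2. *The function $c_n$ is nondecreasing in future sales and does not depend on current or past sales.*
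3. *Suppose that in two economies, parameters and sales differ by at most $\zeta$ at $n$ and for $k$ periods afterward. Then $|\log c_n-\log\tilde c_n|\le K(\zeta+\omega^k)$.*

*Proof.* Consider families of concave nondecreasing functions with $(1-\bar g)m\le c_n(m,e)\le m$. They form a complete space under the distance $\sup|\log c-\log\tilde c|$. Given such a family, put
$$\varphi_n(b,e)=M\big(b,\;c_+(R_+b+T_++S(X_+),e_+)\big),$$
and define a new family by solving $c=\varphi_n(m-c,e)$.

The function $\varphi_n$ is concave, and (3) gives
$$\frac{1-\bar g}{\bar g}\,b\le\varphi_n(b)\le\chi^{-1/\rho}\,b.$$
Its slopes therefore lie between these two coefficients. The new saving function is the inverse of $b+\varphi_n(b)$, so it is convex with slopes in $[\underline g,\bar g]$. The expectation's share of $\varphi_n^{-\rho}$ is $1-\chi(\varphi_n/b)^\rho$, which is at most some $\omega<1$.

If two families are at distance $d$, this bound on the share gives $|\log\varphi-\log\tilde\varphi|\le\omega d$. If the new functions have $c\ge\tilde c$ at $m$, then $c=\varphi(m-c)\le\varphi(m-\tilde c)\le\exp(\omega d)\,\tilde c$. So the iteration is an $\omega$-contraction. It is also monotone in $c_+$ and $X_+$. Its fixed point satisfies parts 1 and 2.

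Under this policy, marginal utility and expected wealth are bounded. By concavity and (2), no feasible plan gains more than a constant times $(\sup\beta)^t$ over the first $t$ periods. The policy is thus optimal, and it is the only optimum by strict concavity.

For part 3, note that $c_+$ has elasticity at most 1. Changing the parameters by $\zeta$ therefore changes $\log\varphi$ by at most $K\zeta$. So does changing sales, because Jensen's inequality gives
$$c_+(m+a\zeta)^{-\rho}\le\mathbb E\,c_+(m+S(\zeta))^{-\rho}\le c_+(m)^{-\rho}$$
and $m\ge\inf T$. Iterating $k$ times gives the claim. ∎

**Asset demand.** Let $A_n(X)$ be average bond holdings at node $n$. Give households the same draws in the two economies of part 3. Then
$$\mathbb E|b_n-\tilde b_n|\le\lambda\,\mathbb E|b_{n-}-\tilde b_{n-}|+K(\zeta+\omega^k)(1+A_{n-}). \tag{4}$$
Hence $A_n$ is continuous under bounded pointwise convergence of $X$. Also, the effect of initial wealth decays at rate $\lambda$.

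**Equilibrium.** An equilibrium is a bounded process $X\ge0$ such that, at every node,
$$A_n(X)\ge B_n,\qquad\text{with equality if }X_n>0. \tag{5}$$
This is bond-market clearing under the fiscal rule. With $\bar T_n$ the average transfer, output is
$$y_n=X_n+\bar T_n+G_n+R_nA_{n-}-A_n. \tag{6}$$

Boundedness is not a selection criterion. Any optimal plan has $c^{-\rho}\ge\chi b^{-\rho}$, so $b\ge\underline g\,m$. Condition (5) then forces $X_n<\bar X:=\sup B/\underline g$. We assume that capacity exceeds the implied bound on output. If it does not, infeasible solutions are discarded, and "exactly one" becomes "at most one" in our uniqueness statements.

**Existence.** The map $X\mapsto\min\{\bar X,\max\{0,X+B-A(X)\}\}$ is continuous on a countable product of intervals $[0,\bar X]$. By the Schauder–Tychonoff theorem it has a fixed point. Since $A_n>B_n$ whenever $X_n=\bar X$, the fixed point satisfies (5). So an equilibrium always exists.

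## 3. Pooled sales

We say that debt is *ample* if
$$\limsup_{t(n)\to\infty}\,[A_n(0)-B_n]<0.$$
The condition involves only the household's problem at zero sales, and it does not depend on initial wealth. It holds, for instance, if $\inf B>\bar g\sup\bar T/(1-\lambda)$.

**Theorem 1.** *Suppose that sales are pooled, debt is ample, and initial wealth is bounded. Then there is exactly one equilibrium. It does not depend on sunspots. If the parameters follow a finite Markov chain, sales are a time-invariant function of the current aggregate state and the current distribution of $(b_-,e)$.*

The proof compares two equilibria by following the household whose wealth differs most between them.

*Proof.* Suppose that $X\ne\tilde X$ are equilibria, with plans $(c,b)$ and $(\tilde c,\tilde b)$. Let $(c^0,b^0)$ be the plan under zero sales. All three plans are bounded. For $s\in[0,1]$, put
$$(c^s,b^s)=s(c,b)+(1-s)(c^0,b^0).$$

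Index households at $n$ by their initial state, taken in the support of the initial distribution, and by their history of personal states. This index set is compact, and plans are continuous on it. Define
$$H_n(s)=\max\frac{\tilde b_n-b_n^s}{a},\qquad D_n(s)=H_n(s)-R_nH_{n-}(s)+sX_n-\tilde X_n,$$
with $H=0$ before date 0. The budget constraints give
$$\frac{c^s_n-\tilde c_n}{a}=\frac{\tilde b_n-b^s_n}{a}-R_n\frac{\tilde b_{n-}-b^s_{n-}}{a}+sX_n-\tilde X_n. \tag{7}$$
Choose $\varepsilon>0$ and $t_0$ such that $A_n(0)\le B_n-\varepsilon$ when $t(n)\ge t_0$.

*Step 1: there is $\kappa\in(0,1]$ such that, if $D_n,H_n\ge0$, some successor has $D_+\ge\kappa(D_n+H_n)$.*

Take a household that attains $H_n$. By (7), it has $c^s-\tilde c\ge aD_n$ now, and $c^s_+-\tilde c_+\le a\max D_+$ in every state next period. Concavity gives $c^s\le M(b^s,c^s_+)$. Bounding $M$ by its tangent at $(\tilde b,\tilde c_+)$, we get
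$$D_n\le-\chi\,(\tilde c/\tilde b)^{1+\rho}H_n+\mathbb E\big[\beta_+R_+(\tilde c/\tilde c_+)^{1+\rho}\big]\max D_+.$$
By lemma 1, $\tilde c/\tilde b\ge(1-\bar g)/\bar g$ and $\tilde c_+\ge(1-\bar g)R_+\underline g\,\tilde c$. The claim follows.

*Step 2: propagation.* Suppose that $s=1$ or $t(n)\ge t_0$. Then
$$H_n\ge(1-s)\varepsilon\ \text{ if }X_n>0,\qquad H_n\ge D_n+R_nH_{n-}\ \text{ if }X_n=0. \tag{8}$$
The first bound follows from (5), because exposures average to 1 and so $H_n\ge A_n(\tilde X)-sA_n(X)-(1-s)A_n(0)$. The second follows from the definition of $D_n$.

By step 1 and (8), if such a node has $D_n>0$ and $H_n\ge0$, it starts an infinite branch along which both inequalities persist.

This branch contains arbitrarily late nodes with $X_n>0$. Indeed, saving functions under $X$ lie below those under zero sales. So $\max\{b-b^0,0\}$ shrinks by the factor $\lambda$ whenever $X_n=0$. If sales vanished forever along the branch, $A_n(X)$ would eventually fall below $B_n$, violating (5).

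*Step 3: continuation in $s$.* Let
$$F(s)=\sup_{t(n)\ge t_0}\min\{D_n(s),H_n(s)\}.$$
This function is Lipschitz, since plans are bounded. Suppose that $s<1$ and $F(s)>0$. Step 2 leads to a node with $D_n>0$ and $X_n>0$, where $H_n\ge(1-s)\varepsilon$. Applying step 1 and (8) once more gives $F(s)\ge\kappa\varepsilon(1-s)$. Hence the set $\{s\in[0,1):F(s)>0\}$ is both open and closed in $[0,1)$.

*Step 4: the set is not empty.* Take an earliest node at which the two equilibria differ in sales or in some household's saving. There $D_n(1)=H_n(1)+X_n-\tilde X_n$. If sales differ, label the equilibria so that $X_n>\tilde X_n$; then $H_n(1)\ge0$ by (8). Otherwise, label them so that $H_n(1)>0$.

In both cases $D_n(1)>0$ and $H_n(1)\ge0$. Step 2 leads to a node beyond $t_0$ with $D(1)>0$ and $X>0$. At that node, $D(s)$ and $H(s)$ are both positive for $s$ slightly below 1.

*Step 5: the set does not contain 0.* By lemma 1,
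$$\tilde b-b^0\le g^0(\tilde m)-g^0(m^0)\le\max\{\tilde m-m^0,0\}.$$
If $H_n(0)>0$, it follows that $H_n(0)\le R_nH_{n-}(0)+\tilde X_n$, which says $D_n(0)\le0$. So $F(0)\le0$.

Steps 3–5 contradict the connectedness of $[0,1)$, which proves uniqueness. The equilibrium of the economy without sunspots remains an equilibrium when sunspots are added, so it is the only one. Finally, the economy that starts at any node satisfies the theorem's assumptions. In the Markov case, it depends only on the current state and distribution, and so does its unique equilibrium. ∎

## 4. Unemployment risk

We now allow any sales process $S$. In sections 4 and 5 we assume $\sup R<1$.

### 4.1. Cumulative sales

Define *cumulative sales* by $w_n=R_nw_{n-}+X_n$, starting from 0. Bounded nonnegative sales correspond to bounded processes with $w_n\ge R_nw_{n-}$. These processes are closed under pointwise maxima and minima. We write $A_n(w)$ or $A_n(X)$ interchangeably.

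By (1), cumulative consumption equals $w_n-A_n(w)$ plus an exogenous term. The next lemma says that it is monotone in $w$.

**Lemma 2.** *If $w\ge\tilde w$ at every node, then $A_n(w)-A_n(\tilde w)\le w_n-\tilde w_n$ at every node.*

*Proof.* Fix a type. Let $d=w-\tilde w$, and let $\xi_n$ be an independent draw of $S(d_n)$. It represents the orders that have already arrived in one economy but not in the other.

A Lévy process has exchangeable increments, so $\mathbb E[S(Rd)\mid S(d)]=RS(d)$ when $R\le1$. Since $R_nd_{n-}+X_n=\tilde X_n+d_n$, Jensen's inequality yields
$$\mathbb Ef\big(R_n\xi_{n-}+S(X_n)\big)\le\mathbb Ef\big(S(\tilde X_n)+\xi_n\big)\quad\text{for convex }f. \tag{9}$$

*Step 1: marginal utilities.* We show that for all $m>0$ and $e$,
$$\mathbb E\,c_n(m+\xi_n,e)^{-\rho}\le\tilde c_n(m,e)^{-\rho}. \tag{10}$$
Start the iteration of lemma 1 from $c=\tilde c=m$, for which (10) holds. It suffices to show that one iteration preserves (10).

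The function $c_+^{-\rho}$ is convex. Using $\xi_n\ge0$ in the wealth term of (2), and (9) followed by (10) in the expectation, we obtain
$$\mathbb E\,\varphi_n(b+\xi_n)^{-\rho}\le\tilde\varphi_n(b)^{-\rho}.$$
Fix $m$ and let $(\tilde c,\tilde b)$ be the choice in the second economy. Put $Z=\varphi_n(\tilde b+\xi_n)$, so that $\mathbb EZ^{-\rho}\le\tilde c^{-\rho}$.

Let $\psi=\varphi_n^{-1}$, which is convex and increasing. The choice $c=c_n(m+\xi_n)$ solves $c+\psi(c)=\tilde c+\psi(Z)$, so it lies between $\tilde c$ and $Z$. Let $\ell$ be a subgradient of $\psi$ at $\tilde c$. Whether $Z$ is above or below $\tilde c$,
$$c-\tilde c=\psi(Z)-\psi(c)\ge\ell\,(Z-c).$$
Thus $c\ge(\tilde c+\ell Z)/(1+\ell)$, and so $c^{-\rho}\le(\tilde c^{-\rho}+\ell Z^{-\rho})/(1+\ell)$. Taking expectations gives (10).

By Jensen's inequality, (10) also implies $\mathbb E\,c_n(m+\xi_n)\ge\tilde c_n(m)$.

*Step 2: wealth.* Write $Y\preceq Y'$ if $\mathbb Ef(Y)\le\mathbb Ef(Y')$ for every increasing, convex, Lipschitz $f$. Condition on initial wealth and on the history of $e$. We show by induction that $b_n\preceq\tilde b_n+\xi_n$.

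The induction hypothesis and (9) give $m_n\preceq\tilde m_n+\xi_n$. Since $g_n$ is increasing and convex, $b_n\preceq g_n(\tilde m_n+\xi_n)$. Now condition on $\tilde m_n$ as well, and put
$$Y=g_n(\tilde m_n+\xi_n),\qquad W=c_n(\tilde m_n+\xi_n)-\tilde c_n(\tilde m_n).$$
Then $Y+W=\tilde b_n+\xi_n$. Both variables increase with $\xi_n$, and $\mathbb EW\ge0$ by step 1. With $f'$ the right derivative, Chebyshev's covariance inequality gives
$$\mathbb Ef(Y+W)-\mathbb Ef(Y)\ge\mathbb E[f'(Y)W]\ge\mathbb Ef'(Y)\,\mathbb EW\ge0.$$
This completes the induction. Taking $f$ linear and averaging over households proves the lemma. ∎

### 4.2. Least and greatest equilibria

Define the cumulative Keynesian cross recursively along the tree, starting from 0:
$$\Psi(w)_n=\max\{w_n-A_n(w)+B_n,\;R_n\Psi(w)_{n-}\}.$$
Its fixed points are exactly the equilibria. By lemma 2, it is monotone.

Call $w$ a *supersolution* if $A_n\ge B_n$ everywhere, and a *subsolution* if $A_n\le B_n$ wherever $X_n>0$. Induction along the tree gives $\Psi(w)\le w$ for supersolutions and $\Psi(w)\ge w$ for subsolutions.

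Let $v$ be cumulative sales when $X\equiv1$. Let $q$ be cumulative sales when $X$ is 1 at date 0 and 0 afterward. Sales at date 0 change no saving function, so for $L\ge0$,
$$A_n(w+Lq)\ge A_n(w)+L\,\underline g^{\,t(n)+1}q_n. \tag{11}$$

**Theorem 2.** *Suppose that $\sup R<1$. There are equilibria $\underline w$ and $\overline w$ such that every equilibrium lies between them at every node. They are the limits of the iterates of $\Psi$ from $0$ and from $\bar Xv$. They increase with the debt target and do not depend on sunspots. If the parameters follow a finite Markov chain, sales in each are a time-invariant function of the current aggregate state and the current distribution of $(b_-,e)$.*

*Proof.* If a subsolution lies below a supersolution, the iterates of $\Psi$ from either one are monotone and stay between the two. By continuity, they converge to equilibria. Now $0$ is a subsolution, $\bar Xv$ is a supersolution, and all equilibria lie between them. The two limits are therefore the least and greatest equilibria. Every iterate increases with $B$ and is free of sunspots.

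It remains to show that, from any node $n$, the greatest equilibrium continues as the greatest equilibrium of the economy that starts at $n$. Replace its continuation by the latter. The result $w$ satisfies $w\ge\overline w$, with equality outside the subtree of $n$.

Outside the subtree, lemma 2 shows that asset demand does not rise. At the ancestors of $n$ we have $\xi=0$, so (10) shows that every household brings weakly less wealth into $n$. Asset demand inside the subtree is then at most its level in the substituted equilibrium. So $w$ is a subsolution, and it lies below some equilibrium. Hence $w=\overline w$. The argument for $\underline w$ is symmetric. ∎

## 5. The AD–AS diagram

### 5.1. Long-run aggregate demand

Fix constant parameters, which may still depend on $e$, and constant purchases $G$. If sales are constant at $x$, the contraction in (4) gives a unique stationary distribution $\mu^x$ of $(b_-,e)$. Its mean wealth $\mathcal A(x)$ is continuous in $x$. Debt is ample when $\mathcal A(0)<B$.

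Inequality (4) also gives a robust form of convergence. Suppose that parameters are always within $\zeta$ of the constants, and that sales are within $\zeta$ of $x$ at late nodes. Then wealth can be coupled with stationary wealth $b^x$ so that
$$\limsup_{t(n)\to\infty}\mathbb E|b_n-b^x|\le K\zeta, \tag{12}$$
where $K$ does not depend on the initial distribution.

In a steady state with tightness $\theta$, net sales are $x=y^s(\theta)-G-\bar T+(1-R)B$. Households that always face these sales eventually consume $x+\bar T-(1-R)\mathcal A(x)$. Adding $G$ gives the AD curve:
$$y^d(\theta)=y^s(\theta)+(1-R)\,[B-\mathcal A(x)].$$
The curves intersect where $\mathcal A(x)=B$. They are *tangent* there if $\mathcal A'(x)=0$.

The next lemma shows that this derivative exists and that it also governs nearby stochastic paths.

**Lemma 3.** *The function $\mathcal A$ is continuously differentiable on $(0,\infty)$. If $\mathcal A'(x)>\alpha$, there is $\eta>0$ with the following property. Suppose that parameters are always within $\eta$ of the constants, and that $X$ is bounded and within $\eta$ of $x$ at late nodes. Then at late nodes,*
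$$A_n(X+h)-A_n(X)\ge\alpha h\quad\text{for all }h\in(0,\eta].$$

*Proof.* Consider a sequence of such economies with $\eta\to0$, each with an increment $h\in(0,\eta]$ and a sufficiently late node $n$. We show that $[A_n(X+h)-A_n(X)]/h$ converges to a number that depends only on $x$. Applied to constant sales, this shows that $\mathcal A$ is strictly differentiable at every $x>0$, hence continuously differentiable, and that the number is $\mathcal A'(x)$. The second claim then follows by contradiction.

Stars denote the constant economy at $x$. The superscript $h$ denotes the economy with sales $X+h$.

We use two facts. Let convex functions $f$, uniformly Lipschitz away from 0, converge pointwise to a differentiable function $f^*$. First, their difference quotients over intervals shrinking to $m^*>0$ converge to $f^{*\prime}(m^*)$. Second, if $m\to m^*$,
$$\frac{\mathbb Ef(m+S(h))-f(m)}{h}\to\mathcal Lf^*(m^*):=\int\frac{f^*(m^*+z)-f^*(m^*)}{z}\,\nu(dz). \tag{13}$$
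Here $\nu$ has total mass $a$. It is $z$ times the Lévy measure, plus an atom at 0 equal to the drift, where the integrand is read as a derivative. The limit (13) holds because $z\,\mathbb P(S(h)\in dz)/h$ is the convolution of $\nu$ with the law of $S(h)$, and so converges weakly to $\nu$.

*Step 1: $c^*$ is differentiable.* Let $\Lambda\le1/(1-\bar g)$ be the supremum of the ratio of its left derivative to its right derivative. On either side,
$$\varphi^{-\rho-1}\varphi'=\chi b^{-\rho-1}+\mathbb E[\beta_+R^2c_+^{-\rho-1}c_+'].$$
Since $c_+'\le c_+/(Rb)$, the expectation is at most a share $\omega$ of the right side. So the ratio of the one-sided derivatives of $\varphi^*$ is at most $1+\omega(\Lambda-1)$. The same bound holds for $c'=\varphi'/(1+\varphi')$. Hence $\Lambda=1$.

*Step 2: response of consumption.* Put $V=c^{-\rho}$ and $\Gamma=(\log c^h-\log c)/h$. By lemma 1, $0\le\Gamma\le K$ and $c\to c^*$ at late nodes. Let $\Gamma^*$ be the bounded continuous solution of
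$$\rho V^*(m)\,[1+\varphi^{*\prime}(g^*(m))]\,\Gamma^*(m)=\mathbb E\big[\beta_+R\,(\rho V^*\Gamma^*-\mathcal LV^*)(m_+)\big]. \tag{14}$$
It exists because (14) defines an $\omega$-contraction and $|\mathcal LV^*(m_+)|\le KV^*(m_+)$.

At a given $m$, the Euler equations of the two economies give
$$\begin{aligned}&[\varphi(b^h)^{-\rho}-\varphi(b)^{-\rho}]+[c^{-\rho}-(c^h)^{-\rho}]\\&\qquad=\mathbb E\,\beta_+R_+\big\{V_+(m_+)-V_+(m_++S(h))+(V_+-V_+^h)(m_++S(h))\big\},\end{aligned}$$
where $m_+=R_+b^h+T_++S(X_+)$ and $S(h)$ is an independent draw.

Let $\Delta$ be the supremum of $\limsup|\Gamma(m,e)-\Gamma^*(m^*,e)|$ over all $e$, all our sequences, and all $m\to m^*>0$. Divide the last identity by $h$. Since $b-b^h=c^h-c$, the left side is $\rho V^*(1+\varphi^{*\prime})\Gamma+o(1)$. By (13) and Fatou's lemma, the right side differs from that of (14) by at most $\rho\,\mathbb E[\beta_+RV^*_+]\Delta+o(1)$. This bound is uniform over successors, since we may select the worst successor in each economy. Hence $\Delta\le\omega\Delta$, so $\Delta=0$.

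*Step 3: response of wealth.* Let $J_j(b,e)$ be expected wealth at $n$, under sales $X$, of a household that saves $b$ at the node $j$ periods earlier. It is convex and $\lambda^j$-Lipschitz. It converges to $J_j^*$, which is differentiable by step 1. Switching from $X$ to $X+h$ one date at a time gives
$$A_n(X+h)-A_n(X)=\sum_{j=0}^{t(n)}\mathbb E\big[J_j\big(g^h(m+S(h))\big)-J_j\big(g(m)\big)\big],$$
where $m=Rb^h_-+T+S(X)$ at that earlier node.

Conditional on $(m,e)$, the $j$th term divided by $h$ is bounded by $K\lambda^j(1+m)$. By step 2 and (13), it converges, locally uniformly in $m$, to
$$\mathcal L(J_j^*\circ g^*)(m)-J_j^{*\prime}(g^*(m))\,c^*(m)\,\Gamma^*(m).$$
For each fixed $j$, (12) shows that $m$ converges in mean to stationary cash, with the same $e$. Mean cash at late dates is bounded uniformly across the economies. The early dates contribute a vanishing amount when $n$ is late enough. These requirements on $n$ are uniform in $h$. Dominated convergence in $j$ then gives a limit that depends only on $x$. ∎

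Since $\mathcal A$ does not depend on $B$, Sard's theorem shows that there is no tangency for almost every debt level.

### 5.2. Determinacy

**Theorem 3.** *Fix constant parameters with $R<1$ and ample debt. Suppose that the AD and AS curves are not tangent at any intersection.*

1. *Suppose the curves intersect once. Then on every tree and from every initial distribution there is exactly one equilibrium, and it converges to the intersection. Moreover, there is $\zeta>0$ such that uniqueness holds, from every initial distribution, under all shocks that keep the parameters within $\zeta$ of the constants.*
2. *Suppose the curves intersect more than once. Then from every initial distribution the least equilibrium converges to the lowest intersection. In particular, there are several equilibria from each of the other steady states. From some initial distributions there is an equilibrium in which a sunspot changes long-run output.*

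*Proof. Step 1: long-run bounds.* Let the parameters be within $\zeta\ge0$ of the constants, and let $w$ be an equilibrium. Let $x^+$ and $x^-$ be the upper and lower limits of $w_n/v_n$ as $t(n)\to\infty$. We claim that
$$\mathcal A(x^+)\le B+K\zeta,\qquad\mathcal A(x^-)\ge B-K\zeta. \tag{15}$$

The first inequality is clear if $x^+=0$. Otherwise, take ever later nodes with $w_n/v_n\to x^+$. At these nodes $X_n=w_n-R_nw_{n-}\ge x^+-o(1)>0$, so $A_n(w)=B_n$. For $\delta>0$, put $\hat w=\max\{w,(x^++\delta)v\}$. Its sales equal $x^++\delta$ at late nodes. Lemma 2 gives
$$A_n(\hat w)\le B_n+\hat w_n-w_n.$$
Pass to the limit using (12), and then let $\delta\to0$.

The second inequality follows in the same way, using $A_n(w)\ge B_n$ and the process $\min\{w,\max(x^--\delta,0)\,v\}$.

*Step 2: one intersection.* Call it $x^*$. We have $\mathcal A<B$ to its left, $\mathcal A>B$ to its right, and $\mathcal A'(x^*)>0$. Take $\alpha\in(0,\mathcal A'(x^*))$, and take $\eta<x^*$ from lemma 3.

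When $\zeta=0$, (15) gives $x^-=x^+=x^*$. So sales converge, and by (12) so does the distribution. When $\zeta$ is small, (15) puts $x^-$ and $x^+$ close to $x^*$, uniformly over equilibria and initial distributions.

Let $d=\overline w-\underline w$. For $\zeta$ small, there is thus a date $t_1$ beyond which three properties hold: $d\le\eta v$; sales under $\overline w$ are positive; and the conclusion of lemma 3 applies to $\underline w$. Define
$$L=\max_{t(n)\le t_1}\frac{d_n}{q_n},\qquad h=\sup_n\frac{d_n-Lq_n}{v_n}\in[0,\eta],\qquad\hat w=\underline w+Lq+hv.$$
Then $\hat w\ge\overline w$.

Suppose that $h>0$. Since $v$ is bounded, some node beyond $t_1$ has $\hat w_n-\overline w_n<\alpha h$. There, lemma 2 gives $A_n(\hat w)<B_n+\alpha h$. But (11) and lemma 3 give
$$A_n(\hat w)\ge A_n(\underline w+hv)\ge B_n+\alpha h.$$
So $h=0$.

Suppose next that $L>0$. Take an earliest node with $d_n=Lq_n$. There $d_n>R_nd_{n-}$, so sales under $\overline w$ are positive. Lemma 2 and (11) now give
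$$B_n=A_n(\overline w)\ge A_n(\underline w+Lq)>A_n(\underline w)\ge B_n,$$
which is impossible. Hence $d=0$, and the equilibrium is unique.

*Step 3: several intersections.* Since $\mathcal A(0)<B<\mathcal A(\bar X)$ and there is no tangency, there are at least three intersections. Call the lowest three $x_1<x_2<x_3$.

Take $x\in(x_1,x_2)$, so that $\mathcal A(x)>B$. By (12) and (11), $xv+Lq$ is a supersolution for large $L$. It therefore lies above $\underline w$. Letting $x\downarrow x_1$ gives $x^+\le x_1$ for the least equilibrium, while (15) gives $x^-\ge x_1$. So the least equilibrium converges to $x_1$.

Now also take $x'\in(x_2,x_3)$, so that $\mathcal A(x')<B$, and start from $\mu^{x'}$. At date 1, let a sunspot be bad with probability $p$ and good otherwise.

Consider sales equal to $x'$ at date 0 and on the good branch, and to 0 on the bad branch. As $p\to0$, saving at date 0 converges in mean to its stationary level. By (4), asset demand then converges to $\mathcal A(x')$ uniformly along the good branch. For small $p$ this process is thus a subsolution.

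Next consider sales equal to $\bar X$ on the good branch, to $x$ on the bad branch, and to a large number at date 0. By (12) and (11) this process is a supersolution, and it lies above the subsolution. An equilibrium lies between the two. In it, $w/v$ is asymptotically at least $x'$ on the good branch and at most $x<x'$ on the bad one. ∎

### 5.3. A self-fulfilling slump

Part 2 is not vacuous. Take a single personal state, $\rho=1$, $\beta=1/3$, $R=1/2$, $T=0.01$, and $\chi\le0.1$. Then (3) holds with $\bar g=0.4$. Let $S$ be a standard Poisson process.

**No sales.** We have $\mathcal A(0)\le T/(1-R)=0.02$.

**Moderate sales.** At $x=1$, a household sells nothing with probability above $1/3$. Equation (2) gives $b+0.02\ge c/9$, that is, $b\ge(m-0.18)/10$. Mean cash exceeds 1, so $\mathcal A(1)>0.08$.

**Large sales.** As $x\to\infty$, we have $x\,\mathbb E[1/(T+S(x))]\to1$. For large $x$, (2) therefore gives $1/c\le\chi/b+1/(2x)$, whatever $\chi\le0.1$. So either $c>3x/2$ or $b\le6\chi x$. It follows that
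$$(1-R)\mathcal A(x)\le6\chi x+\mathbb E\max\{T+S(x)-3x/2,\,0\}.$$
Choosing $x$ large and then $\chi$ small gives $\mathcal A(x)<0.02$.

For every $B\in(0.02,0.08)$, the curves thus intersect at least three times. Pooling sales leaves $\mathcal A(0)$ unchanged, so by theorem 1 the same economy with pooled sales has a single equilibrium. The multiplicity is caused by unemployment risk.

## 6. Monetary policy

### 6.1. Eliminating the unemployment gap

Suppose that some process for the interest rate or wealth tax supports efficient unemployment. Under the assumptions of theorem 1, pegging it leaves no other outcome.

With unemployment risk, more is needed. An efficient steady state is safe from a permanent self-fulfilling slump exactly when it is the lowest intersection of the AD and AS curves. This follows from theorem 3 and (15). The slope of asset demand at the steady state cannot reveal the danger, because it is positive at $x_3$ as well as at $x_1$. With ample debt, insurance that pools sales removes the danger, even though all other risks remain uninsured.

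### 6.2. Phillips curves and interest-rate rules

We now let the parameters $P=(R,B,\beta,\chi,T)$ respond to output. Suppose they equal $\mathcal P(y)$, where $\mathcal P$ may depend on the entire output process. In the supremum norm, and for all feasible output processes, assume
$$\|\mathcal P(y)-P\|\le\zeta,\qquad\|\mathcal P(y)-\mathcal P(\tilde y)\|\le\zeta\,\|y-\tilde y\|.$$

**Proposition 1.** *Suppose that sales are pooled and that, under $P$, we have $\sup R<1$ and $\sup_n[A_n(0)-B_n]<0$. For small $\zeta$, the economy with feedback has exactly one equilibrium.*

*Proof.* With pooled sales, the iteration in lemma 1 preserves joint concavity in $(m,X)$, because $c=\max_b\min\{m-b,\varphi(b)\}$. Saving is thus jointly convex and increasing in $m$, so $A_n$ is convex in $X$.

In a small closed ball around $P$, we have $A_n(0)\le B_n-\varepsilon$ for some $\varepsilon>0$. Take two parameter processes in the ball at distance $\delta$, with equilibria $X$ and $\tilde X$. Evaluate asset demand and cumulative sales with the first process. By (4), $\tilde X$ satisfies (5) for a target within $K\delta$ of $B$. In this proof $K$ may also depend on initial mean wealth.

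Let $s$ be the largest number in $[0,1]$ with $sw\le\tilde w$. Wherever $X_n>0$, lemma 2 and convexity give
$$\tilde w_n-sw_n\ge A_n(\tilde X)-A_n(sX)\ge(1-s)\varepsilon-K\delta.$$
If the right side were positive, some $s'\in(s,1]$ would satisfy $s'w_n\le\tilde w_n$ at all these nodes, since $w$ is bounded. Where $X_n=0$, this inequality is inherited from the previous node. That contradicts the choice of $s$. So $1-s\le K\delta/\varepsilon$.

The same holds with $w$ and $\tilde w$ exchanged. Sales are therefore a single-valued Lipschitz function of the parameters, and by (4) and (6) so is output. For small $\zeta$, composing this function with $\mathcal P$ gives a contraction of the ball. ∎

**New Keynesian example.** Let bonds be nominal, so that $R_t=(1+i_{t-1})/(1+\pi_t)$. Let
$$\pi_t=\pi+k\sum_{j\ge0}\delta^j\,\mathbb E_t(y_{t+j}-y^*),\qquad i_t=\max\{0,\;i+\gamma(\pi_t-\pi)\},$$
with $0\le i<\pi$ and $0\le\delta<1$. For any coefficient $\gamma$, the feedback is small when the slope $k$ is small.

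**Recruiting wedge.** A wedge $\tau(\theta)$, as in Michaillat and Saez (2022), multiplies the marginal utility of spending by $(1+\tau)^{\rho-1}$. This amounts to a change in $\beta$ and $\chi$. The proposition therefore covers wedges that are small and flat as functions of output.

### 6.3. Arbitrary price mechanisms

**Corollary 1.** *Suppose that utility is logarithmic, and that interest rates, debt targets, transfers, and purchases are set in nominal terms. Suppose that, after deflation by an exogenous trend, the economy satisfies the assumptions of theorem 1. Then nominal output is the same in all equilibria, under all price mechanisms and recruiting wedges.*

*Proof.* Read $c$ and $b$ as deflated nominal amounts. The price level and the wedge then enter utility only through additive terms that households take as given. So (1), (2), and (5) hold in nominal terms, and theorem 1 applies. ∎

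In particular, if flexible prices keep output at an exogenous level, the price level is unique. This is a global, stochastic counterpart to the determinacy result of Hagedorn (2016).

## 7. Conclusion

### 7.1. Comparison with the representative-household model

**Determinacy.** Uniqueness under a peg does not depend on a representative household. With wealth in the utility function and ample debt, it withstands uninsurable income and preference shocks, large aggregate shocks, and sunspots. It can fail once households bear unemployment risk that rises in slumps.

**Economy of the model.** Even then, at the ZLB, a static diagram remains sufficient. Counting its intersections decides whether an economy with an infinite-dimensional state is globally determinate.

### 7.2. Possible extensions

**Other forms of risk.** A household's exposure to demand is fixed by its type, and matching luck is independent over time. The proofs do not cover lasting job spells. Nor do they cover the common specification in which a fluctuating individual productivity multiplies aggregate income. They also require a positive taste for wealth, with the same curvature as consumption utility.

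**Positive real rates and large shocks.** With unemployment risk, lemma 2 needs $R\le1$, and theorem 3 establishes uniqueness only under small shocks to fundamentals. Under large shocks, theorem 2 reduces the question to comparing two monotone iterations.

**Steep Phillips curves.** Outside the logarithmic case, we treat only weak feedback from output to inflation. A global analysis with a steep curve, for instance the convex one of Michaillat and Saez (2026), remains open.

## References

Acharya, S., and J. Benhabib. 2026. "Self-Fulfilling Fluctuations in HANK Economies." *American Economic Review* 116 (7).

Acharya, S., and K. Dogra. 2020. "Understanding HANK: Insights from a PRANK." *Econometrica* 88 (3).

Auclert, A., M. Rognlie, and L. Straub. 2023. "Determinacy and Existence in the Sequence Space." Working paper.

Auclert, A., M. Rognlie, and L. Straub. 2024. "The Intertemporal Keynesian Cross." *Journal of Political Economy* 132 (12).

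Benhabib, J., S. Schmitt-Grohé, and M. Uribe. 2001. "The Perils of Taylor Rules." *Journal of Economic Theory* 96.

Berestycki, H., and L. Nirenberg. 1991. "On the Method of Moving Planes and the Sliding Method." *Boletim da Sociedade Brasileira de Matemática* 22.

Cao, D. 2020. "Recursive Equilibrium in Krusell and Smith (1998)." *Journal of Economic Theory* 186.

Carroll, C., and M. Kimball. 1996. "On the Concavity of the Consumption Function." *Econometrica* 64 (4).

Coleman, W. J. 1990. "Solving the Stochastic Growth Model by Policy-Function Iteration." *Journal of Business and Economic Statistics* 8 (1).

Eeckhoudt, L., C. Gollier, and N. Treich. 2005. "Optimal Consumption and the Timing of the Resolution of Uncertainty." *European Economic Review* 49 (3).

Hagedorn, M. 2016. "A Demand Theory of the Price Level." CEPR Discussion Paper 11364.

Hagedorn, M. 2023. "Local Determinacy in Incomplete-Markets Models." CEPR Discussion Paper 18642.

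Heathcote, J., and F. Perri. 2018. "Wealth and Volatility." *Review of Economic Studies* 85 (4).

Krasnosel'skii, M. A. 1964. *Positive Solutions of Operator Equations.* Noordhoff.

Miao, J. 2006. "Competitive Equilibria of Economies with a Continuum of Consumers and Aggregate Shocks." *Journal of Economic Theory* 128.

Michaillat, P., and E. Saez. 2022. "An Economical Business-Cycle Model." *Oxford Economic Papers* 74 (2). arXiv:1912.07163.

Michaillat, P., and E. Saez. 2026. "Beveridgean Phillips Curve." arXiv:2401.12475.

Milgrom, P., and J. Roberts. 1990. "Rationalizability, Learning, and Equilibrium in Games with Strategic Complementarities." *Econometrica* 58 (6).

Ndiaye, A. 2026. "Debt Overhang versus Liquidity: Equilibrium Transitions in Heterogeneous-Agent Economies." arXiv:2612.10055.

Pröhl, E. 2018. "Existence and Uniqueness of Recursive Equilibria with Aggregate and Idiosyncratic Risk." Working paper.

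Ravn, M., and V. Sterk. 2021. "Macroeconomic Fluctuations with HANK & SAM: An Analytical Approach." *Journal of the European Economic Association* 19 (2).

Sargent, T., and N. Wallace. 1975. "'Rational' Expectations, the Optimal Monetary Instrument, and the Optimal Money Supply Rule." *Journal of Political Economy* 83 (2).

Walsh, K. J., and E. R. Young. 2025. "Equilibrium Multiplicity in Aiyagari and Krusell-Smith." Working paper.
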